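\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\def\bbR{\mathbb{R}}\def\bbE{\mathbb{E}}\def\bbP{\mathbb{P}}
\def\mcZ{\mathcal{Z}}\def\eps{\varepsilon}\def\bz{\mathbf{z}}
\def\fkc{\mathfrak{c}}\def\fkf{\mathfrak{f}}\def\fkg{\mathfrak{g}}
\def\fky{\mathfrak{y}}\def\fkS{\mathfrak{S}}\def\dd{\,\mathrm{d}}

\title{On the Sharp Asymptotic Bound for the Number of Real Zeros\\ of Random Sparse Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fkf_1,\ldots,\fkf_n$ be random polynomials in $n$ variables with $t_1,\ldots,t_n$ terms, arbitrary exponents, and independent centered Gaussian coefficients of arbitrary variances. For fixed $n$, we show that the expected number of common positive zeros is at most $(2^{-n}+o(1))\,t_1\cdots t_n$ as $\min t_k\to\infty$. Both the order and the constant are optimal. The bound also holds with high probability, and for a wide class of symmetric laws. Without symmetry the optimal constant is $1$. In particular, after a small random perturbation of its coefficients, every system satisfies Kushnirenko's conjectured bound up to a factor $1+o(1)$, with high probability. For systems with a common support of size $t$, the same holds with $\binom tn$ in place of $t_1\cdots t_n$.
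\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC) 2020}\\ 14P05, 60D05, 14T15

\section{Introduction}

Steady states of reaction networks, and many other objects in applications, are positive solutions of polynomial systems with few terms. Counting complex solutions says little about them: the trinomial $a+bX+cX^d$ has $d$ complex roots, but at most two positive ones. By Descartes' rule of signs, a univariate polynomial with $t$ terms has at most $t-1$ positive roots. What replaces this rule in several variables?

Khovanski\u{\i}~\cite{Kh} proved that the number of regular positive zeros of $n$ polynomials in $n$ variables is bounded in terms of $n$ and the number of monomials. For $n+d+1$ monomials in total, Bihan and Sottile~\cite{BS} obtained a bound of order $2^{\binom d2}n^d$, whose constant was recently lowered in~\cite{WW}. Examples with $\binom{n+d}{n}$ zeros are given in~\cite{B26,WW}. A much smaller upper bound is attributed to Kushnirenko.
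\begin{quote}
\emph{Kushnirenko's Conjecture}: If $f_1,\ldots,f_n$ have $t_1,\ldots,t_n$ terms, then they have at most $\prod_{k=1}^n(t_k-1)$ regular common positive zeros.
\end{quote}
Bihan~\cite{B16} proved the tropical analogue of this statement. The conjecture itself is false, since two trinomials can have five positive zeros~\cite{Ha}. One can still ask whether it is close to the truth for most systems.

The random case was first studied for centered Gaussian coefficients. B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} bounded the expected number of positive zeros by $2^{1-n}\binom tn$ when all equations have the same $t$ monomials and the same variances. B\"urgisser~\cite{Bu} treated different supports with unit variances. For arbitrary supports and variances, the best bound that we know in the literature is
\begin{equation}\label{eq:ETT}
4^{-n}\prod_{k=1}^nt_k(t_k-1),
\end{equation}
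due to Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT}. It grows like the square of Kushnirenko's number. We determine the true order of growth together with its leading constant.

Throughout, $A_1,\ldots,A_n\subset\bbR^n$ are non-empty finite sets of sizes $t_1,\ldots,t_n$, and $t_{\min}:=\min_k t_k$. We write $\mcZ(\fkf,\bbR^n_+)$ for the set of positive zeros of the random system
\begin{equation}\label{eq:system}
\fkf_k=\sum_{\alpha\in A_k}\fkf_{k,\alpha}X^\alpha,\qquad k=1,\ldots,n.
\end{equation}
The symbol $C_n$ denotes a constant that depends only on $n$.

\begin{theo}\label{theo:gauss}
If the $\fkf_{k,\alpha}$ are independent centered Gaussian variables with arbitrary positive variances, then
\[
\bbE\,\#\mcZ(\fkf,\bbR^n_+)\le\left(\frac1{2^n}+\frac{C_n}{t_{\min}^{1/20}}\right)\prod_{k=1}^nt_k .
\]
\end{theo}

\begin{remark}
The expectation can be arbitrarily close to $2^{-n}\prod_k(t_k-1)$, by Proposition~\ref{prop:optimal}. Hence its supremum over all supports and variances is asymptotic to $2^{-n}\prod_kt_k$ as $t_{\min}\to\infty$. No relation between the sizes $t_k$ is needed.
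\end{remark}

\subsection{Randomly Perturbed Fewnomials}

Our argument needs neither Gaussian nor centered coefficients. It applies, for instance, near any given system.

\begin{cor}\label{cor:smoothed}
Take any real system with supports $A_1,\ldots,A_n$, and let $0<\eps\le1$. Let $\fkf$ be obtained by multiplying its coefficients by independent variables uniform in $[1-\eps,1+\eps]$. Then, for all $\delta>0$,
\[
\bbP\left(\#\mcZ(\fkf,\bbR^n_+)\ge(1+\delta)\prod_{k=1}^nt_k\right)\le\frac{C_n}{\delta\,\eps^n\,t_{\min}^{1/20}}.
\]
\end{cor}

So a system that violates Kushnirenko's conjecture by a fixed factor is likely to stop doing so after a relative perturbation of size $t_{\min}^{-1/(21n)}$.

\subsection{Random Unmixed Fewnomials}

When the supports coincide, we gain a factor $n!$. The unmixed bounds of~\cite{BET,ETT} restrict the variances, while the following one does not.

\begin{theo}\label{theo:unmixed}
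In the setting of Theorem~\ref{theo:gauss}, suppose that $A_1=\cdots=A_n$ has size $t$. Then
\[
\bbE\,\#\mcZ(\fkf,\bbR^n_+)\le\frac1{2^n}\binom tn+C_nt^{n-1/20}.
\]
\end{theo}

\subsection{The Main Result in General Form}

\begin{defi}
Let $\kappa\ge1$. A real random variable is \emph{$\kappa$-spread} if its law is a mixture of laws each of which has, for some $\sigma>0$, a density that vanishes outside $[-\sigma,\sigma]$ and is bounded by $\kappa/\sigma$.
\end{defi}

The uniform law on $[a,b]$ is $\kappa$-spread whenever $\max(|a|,|b|)\le\kappa(b-a)$. This gives the following examples.
\begin{itemize}
\item A density that is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$ is a mixture of uniform densities on closed intervals containing $0$. So it is $1$-spread. This covers centered Gaussian, Laplace and Cauchy variables of any scale.
\item The coefficients in Corollary~\ref{cor:smoothed} are $(1/\eps)$-spread.
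\item A Gaussian of mean $\mu$ and variance $\sigma^2$ is $(1+|\mu|/\sigma)$-spread. Indeed, $e^{-x^2/2}$ is the average over $s\in(0,1)$ of the indicator functions of $[-\sqrt{-2\ln s},\sqrt{-2\ln(1-s)}]$, and these intervals contain $0$ and have length at least $1$.
\end{itemize}
We write $a_+:=\max(a,0)$.

\begin{theo}\label{theo:main}
Let the coefficients of \eqref{eq:system} be independent and $\kappa$-spread. Put $\theta_k:=1/2$ if all coefficients of $\fkf_k$ have laws symmetric about $0$, and $\theta_k:=1$ otherwise. Let $\Theta:=\theta_1\cdots\theta_n$. Then
\begin{equation}\label{eq:main}
\bbE\left(\#\mcZ(\fkf,\bbR^n_+)-\Theta\prod_{k=1}^nt_k\right)_+\le\frac{C_n\kappa^n}{t_{\min}^{1/20}}\prod_{k=1}^nt_k .
\end{equation}
If moreover $A_1=\cdots=A_n$ has size $t$, then
\begin{equation}\label{eq:mainunmixed}
\bbE\left(\#\mcZ(\fkf,\bbR^n_+)-\Theta\binom tn\right)_+\le C_n\kappa^nt^{n-1/20}.
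\end{equation}
\end{theo}

Theorems~\ref{theo:gauss} and~\ref{theo:unmixed} follow from $a\le a_+$, and Corollary~\ref{cor:smoothed} follows from Markov's inequality. In the same way, the Gaussian bounds hold with high probability, up to a factor $1+o(1)$.

\subsection{Optimality}

The main terms in Theorem~\ref{theo:main} are asymptotically sharp. On the other hand, the natural exact bound $\Theta\prod_k(t_k-1)$ for the expectation is false in this generality, even for symmetric laws.

\begin{prop}\label{prop:optimal}\leavevmode
\begin{enumerate}
\item[(1)] Fix the $t_k$ and the $\theta_k$. The supremum of $\bbE\,\#\mcZ(\fkf,\bbR^n_+)$ over systems with independent $1$-spread coefficients is at least $\Theta\prod_k(t_k-1)$. Over systems with a common support of size $t$, it is at least $\Theta\binom{t-1}n$. If all $\theta_k=1/2$, centered Gaussian coefficients suffice.
\item[(2)] For some $\kappa$, there is a system of two trinomials in two variables, with independent symmetric $\kappa$-spread coefficients, such that $\bbE\,\#\mcZ(\fkf,\bbR^2_+)\ge9/8$.
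\end{enumerate}
\end{prop}

\begin{remark}
We have not been able to decide whether the exact bound $2^{-n}\prod_k(t_k-1)$ holds for centered Gaussians. We do not expect the exponent $1/20$ to be optimal. We also do not compute $C_n$, so \eqref{eq:ETT} can be the better bound when all the $t_k$ are small in terms of $n$.
\end{remark}

\subsection{Outline of the Proof}

Leave out the $j$th equation. We show that the remaining curve behaves like a polygonal curve with not many more than $\prod_{k\ne j}t_k$ edges. The number of zeros that we are aiming at is $t_j$ times larger. So we may apply Descartes' rule to $\fkf_j$ on each edge, and we can afford an error of size about $t_j^{7/9}$ per edge.

On an edge, Descartes' rule only has to count the terms that are not negligible there. Such a term need never be the largest one. However, if it is selected in a sparse random sample of the terms, then it is very likely to be the largest of the sample somewhere on the edge. This lets us replace $\fkf_j$ by the tropical hypersurface of a sample, with no loss in the leading constant. After $n$ replacements we are left with a tropical system, whose solutions are easy to count.

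Several ingredients come from elsewhere. The brackets of Section~\ref{sec:fields} are mixed volumes of zonotopes, in the spirit of~\cite{BBLM,MS}. The tropical count is a weak form of Bihan's theorem~\cite{B16}, which we prove by the classical lowest-vertex argument. We smooth it by the Gumbel-max identity of choice theory~\cite{Mc}. The use of random samples follows Clarkson and Shor~\cite{CS}.

\subsection*{Organization}
Section~\ref{sec:fields} contains a principle that turns inequalities on segments into inequalities between intersection numbers. We prove \eqref{eq:main} in Section~\ref{sec:main}, \eqref{eq:mainunmixed} in Section~\ref{sec:unmixed}, and Proposition~\ref{prop:optimal} in Section~\ref{sec:lower}. The notation $a\lesssim b$ means $a\le C_nb$.

\section{A Comparison Principle for Intersection Numbers}\label{sec:fields}

A \emph{field} is a function of $x,v\in\bbR^n$ of the form $N(x;v)=\sum_i|v^T\nu_i(x)|$, with finitely many continuous maps $\nu_i:\bbR^n\to\bbR^n$. For a segment $I=[a,b]$, and for fields $N_k=\sum_i|v^T\nu_{k,i}|$, we put
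\[
\int_IN:=\int_0^1N(a+s(b-a);b-a)\dd s,\qquad
[N_1,\ldots,N_n]:=\sum_{i_1,\ldots,i_n}\int_{\bbR^n}|\det(\nu_{1,i_1},\ldots,\nu_{n,i_n})|\dd x .
\]
One should think of a field as a diffuse hypersurface. The first quantity counts its crossings with $I$, and the \emph{bracket} counts the intersection points of $n$ such hypersurfaces.

A \emph{$2$-field} is a finite sum $Q(x;\omega)=\sum_i|\omega(\mu_i(x),\nu_i(x))|$, where $\omega$ ranges over the alternating bilinear forms. The bracket $[Q,N_3,\ldots,N_n]$ is defined as above, with $\mu_i,\nu_i$ as the first two columns.

Once the other entries are fixed, the integrand of a bracket is a sum of values of the remaining entry. Hence \emph{brackets are additive and monotone in each entry}. For the same reason, if the entries are random and independent, then the expected bracket does not decrease when an entry is replaced by a deterministic one that dominates its pointwise mean.

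A \emph{lifted set} is a finite set $S\subset\bbR^n$ with a function $\ell:S\to\bbR$. For $\alpha\in S$, let
\[
y_\alpha(x):=\alpha^Tx+\ell(\alpha),\qquad q_\alpha=q^S_\alpha:=\frac{e^{y_\alpha}}{\sum_{\beta\in S}e^{y_\beta}}.
\]
Summing over the subsets of $S$ of size two and three, we define
\[
T_S:=\sum_{\{\alpha,\beta\}}q_\alpha q_\beta\,|v^T(\alpha-\beta)|,\qquad
U_S:=\sum_{\{\alpha,\beta,\gamma\}}q_\alpha q_\beta q_\gamma\,|\omega(\beta-\alpha,\gamma-\alpha)| .
\]
We have $\nabla q_\alpha=\sum_\beta q_\alpha q_\beta(\alpha-\beta)$. So the triangle inequality gives, for all $c\in\bbR$,
\begin{equation}\label{eq:T}
\frac12\sum_\alpha|v^T\nabla q_\alpha|\le T_S\le\sum_\alpha q_\alpha|v^T\alpha-c| .
\end{equation}

\begin{defi}
A \emph{tropical field of size $c$} is a finite sum $\sum_i\lambda_iT_{S_i}$ with $\lambda_i\ge0$ and $\sum_i\lambda_i\#S_i\le c$. A random field has \emph{cost at most $c$} if its pointwise mean is bounded by a tropical field of size $c$. The cost of a random $2$-field is defined in the same way, using the $U_{S_i}$.

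A \emph{straight field} is a field presented as $M=\sum_z\psi_z(x)|v^T\nu_z|$, with constant vectors $\nu_z$ and bounded smooth functions $\psi_z\ge0$. Its \emph{bending} is the $2$-field $\partial M:=\sum_z|\omega(\nabla\psi_z,\nu_z)|$.
\end{defi}

Tropical fields are straight. Since $\omega(\nabla(q_\alpha q_\beta),\alpha-\beta)=2\sum_\gamma q_\alpha q_\beta q_\gamma\,\omega(\beta-\gamma,\alpha-\beta)$, we have
\begin{equation}\label{eq:bend}
\partial T_S\le6U_S .
\end{equation}

\begin{prop}\label{prop:count}
The expected bracket of $n$ independent random fields is at most the product of their costs. The same holds for one $2$-field and $n-2$ fields.
\end{prop}

\begin{theo}[Comparison principle]\label{theo:compare}
Let $N,M_2,\ldots,M_n$ be independent random fields, let $W$ be a tropical field, and let $\rho\ge4$. Suppose that each $M_k$ is straight, that $M_k$ has cost at most $c_k$, and that $\partial M_k$ has cost at most $\rho c_k$. If $\bbE\left(\int_IN-\int_IW\right)_+\le b$ for every segment $I$, then
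\[
\bbE\bigl([N,M_2,\ldots,M_n]-[W,M_2,\ldots,M_n]\bigr)_+\le n\rho\,b\,c_2\cdots c_n .
\]
\end{theo}

\begin{cor}\label{cor:error}
Let $E$ be a deterministic field with $\int_IE\le b$ for every segment $I$. If $N_2,\ldots,N_n$ are independent random fields of costs at most $c_2,\ldots,c_n$, then $\bbE[E,N_2,\ldots,N_n]\le6nb\,c_2\cdots c_n$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{theo:compare}]
Let $\varsigma(s):=1/(1+e^{-s})$ and
\begin{equation}\label{eq:cutoff}
\chi_R(x):=\prod_{i=1}^n\varsigma(R+x_i)\,\varsigma(R-x_i).
\end{equation}
This function and its gradient decay exponentially, and $\chi_R$ increases to $1$ as $R\to\infty$. The field $|v^T\nabla\chi_R|$ is bounded by the sum of the $2n$ fields $\varsigma'(R\pm x_i)|v_i|$. Since $\varsigma'=\varsigma(1-\varsigma)$, each of these is a $T_S$ with $\#S=2$. So $|v^T\nabla\chi_R|$ has cost at most $4n$.

Condition on the $M_k=\sum_z\psi_{k,z}|v^T\nu_{k,z}|$. For $\bz=(z_2,\ldots,z_n)$, put $h_\bz:=\chi_R\prod_k\psi_{k,z_k}$, and define $v_\bz$ by $v_\bz^T\nu=\det(\nu,\nu_{2,z_2},\ldots,\nu_{n,z_n})$. With the weight $\chi_R$ inserted, the difference of the two brackets is
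\[
\Delta_R=\sum_\bz\int_{\bbR^n}h_\bz(x)\,(N-W)(x;v_\bz)\dd x .
\]
Fix $\bz$ with $v_\bz\ne0$, and restrict $h_\bz$ to a line with direction $v_\bz$. For $s>0$, the set $\{h_\bz>s\}$ is a disjoint union of bounded intervals. Their number, integrated over $s$, is half the total variation of $h_\bz$ on the line. Write $h_\bz=\int_0^\infty\mathbf 1_{\{h_\bz>s\}}\dd s$, apply the hypothesis to each interval, and integrate over the parallel lines. This gives
\[
\bbE_N(\Delta_R)_+\le\frac b2\sum_\bz\int_{\bbR^n}|v_\bz^T\nabla h_\bz|\dd x
\le\frac b2\Bigl(\bigl[\,|v^T\nabla\chi_R|,M_2,\ldots,M_n\bigr]+\sum_{k=2}^n\bigl[\partial M_k,(M_i)_{i\ne k}\bigr]\Bigr),
\]
where the second step is the Leibniz rule. By Proposition~\ref{prop:count}, the right-hand side has mean at most $\frac b2(4n+(n-1)\rho)c_2\cdots c_n$, and $[W,M_2,\ldots,M_n]$ is almost surely finite. Now let $R\to\infty$ and apply Fatou's lemma.
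\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:error}]
Replace each $N_k$ by a tropical field of size $c_k$ that dominates its mean. By \eqref{eq:bend}, Theorem~\ref{theo:compare} applies with $W=0$ and $\rho=6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By monotonicity and additivity, it is enough to show that the brackets $[T_{S_1},\ldots,T_{S_n}]$ and $[U_{S_1},T_{S_2},\ldots,T_{S_{n-1}}]$ are at most $\prod_i\#S_i$.

A \emph{candidate} is a tuple $P$ of subsets $P_i\subseteq S_i$, all of size two except that $\#P_1=3$ in the second case, such that the differences within the $P_i$ span $\bbR^n$. Subtracting one point of each $P_i$ from the other points of $P_i$ gives a basis of $\bbR^n$. Let $D_P$ be the absolute value of its determinant. Put $\fky_{i,\alpha}:=y_{i,\alpha}+G_{i,\alpha}$, where the $G_{i,\alpha}$ are independent with distribution function $\exp(-e^{-s})$. There is a unique point $x_P$ at which, for each $i$, the $\fky_{i,\alpha}$ with $\alpha\in P_i$ take a common value $s_i$. We call $P$ a \emph{vertex} if $\fky_{i,\gamma}(x_P)<s_i$ for all $i$ and all $\gamma\in S_i\setminus P_i$.

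The substitution $G_{i,\alpha}=s_i-y_{i,\alpha}(x)$, for $\alpha\in P_i$, has Jacobian $D_P$. Moreover,
\[
\int_\bbR\prod_{\alpha\in P_i}e^{y_{i,\alpha}-s}\exp\Bigl(-\sum_{\gamma\in S_i}e^{y_{i,\gamma}-s}\Bigr)\dd s=(\#P_i-1)!\prod_{\alpha\in P_i}q^{S_i}_\alpha .
\]
So $P$ is a vertex with probability $D_P\int\prod_i\bigl((\#P_i-1)!\prod_{\alpha\in P_i}q_\alpha^{S_i}\bigr)\dd x$. Hence the expected number of vertices equals the bracket in the first case, and twice the bracket in the second.

We now count the vertices for arbitrary values of the $G_{i,\alpha}$. Given a candidate $P$, each $w\in\bbR^n$ has a unique expression $w=\sum_i\sum_{\alpha\in P_i}\lambda_{i,\alpha}\alpha$ with $\sum_\alpha\lambda_{i,\alpha}=0$ for all $i$. Fix $w$ such that no $\lambda_{i,\alpha}$ vanishes, for any candidate. Let $P$ be a vertex for which each $P_i$ contains exactly one point $\alpha_i$ with positive coefficient, and call $(\alpha_i)_i$ its \emph{label}. Then $w$ is a positive combination of the basis formed by the $\alpha_i-\alpha$ with $\alpha\in P_i\setminus\{\alpha_i\}$. Thus $x_P$ is the only minimizer of $w^Tx$ on the polyhedron
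\[
\{x\mid \fky_{i,\alpha_i}(x)\ge\fky_{i,\gamma}(x)\text{ for all $i$ and all }\gamma\in S_i\}.
\]
The label therefore determines $x_P$, and so $P$. This leaves at most $\prod_i\#S_i$ such vertices. In the first case every vertex is of this kind. In the second, every vertex is of this kind for $w$ or for $-w$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We may assume that all $t_k\ge2$, since otherwise there is almost surely no zero. Condition on the components of the mixtures, after symmetrizing these components in the equations with $\theta_k=1/2$. We may then assume that
\[
\fkf_{k,\alpha}=e^{\ell_k(\alpha)}\fkc_{k,\alpha},
\]
where the $\ell_k(\alpha)$ are constants and the $\fkc_{k,\alpha}\in[-1,1]$ are independent, have densities bounded by $\kappa$, and are symmetric if $\theta_k=1/2$. In this way each $A_k$ becomes a lifted set.

We attach three fields to each equation. While discussing a single equation we drop the index $k$, and we write $q,T,U$ for $q^A,T_A,U_A$. Let
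\[
\fkg(x):=\sum_{\alpha\in A}\fkc_\alpha q_\alpha(x),\qquad
\nu_z:=\sum_{\{\alpha,\beta\}}z_\alpha z_\beta(\fkc_\alpha-\fkc_\beta)(\alpha-\beta)\quad(z\in\bbR^A).
\]
Then $\fkg(x)$ is $\fkf(e^{x_1},\ldots,e^{x_n})$ divided by a positive function, and $\nabla\fkg(x)=\nu_{q(x)}$.

\smallskip\emph{The counting field.} Fix a smooth probability density $\phi$ supported in $[-1,1]$. For $0<\eta\le1$, let $\phi_\eta(s):=\phi(s/\eta)/\eta$. As in Kac's counting formula~\cite{Ka}, we use
\[
K^\eta:=\phi_\eta(\fkg)\,|v^T\nabla\fkg| .
\]

\emph{The straightened field.} Call $z\in\bbR^A$ an \emph{$\eps$-rounding} of $q$ if $(q_\alpha-\eps)_+\le z_\alpha\le q_\alpha$ for all $\alpha$. Fix a smooth partition of unity $h_0,h_1,\ldots$ on $[0,\infty)$ such that $h_i$ is supported in $[i/2,i/2+1]$ and $\sum_i|h_i'|$ is bounded. Put $\eps:=\eta^{2/3}$. For the finitely many grid points $z=(\eps i_\alpha/2)_\alpha\in[0,1]^A$, let
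\[
\psi_z(x):=\prod_{\alpha\in A}h_{i_\alpha}(q_\alpha(x)/\eps),\qquad\text{and let}\qquad M^\eta:=\sum_z\psi_z\,\phi_\eta(\fkg)\,|v^T\nu_z| .
\]
The $\psi_z$ add up to $1$, and $\psi_z$ vanishes near $x$ unless $z$ is an $\eps$-rounding of $q(x)$. The field $M^\eta$ is straight, with weights $\psi_z\phi_\eta(\fkg)$.

\smallskip\emph{The sampled field.} An \emph{$r$-sample} is a random subset $\fkS\subseteq A$ that contains each point independently with probability $r$. We put
\[
W^r:=r^{-1}\,\bbE\,T_\fkS,\qquad\text{and}\qquad W:=W^r\ \text{ for }r=t^{-7/9}.
\]
These are deterministic tropical fields of size $t$.

\begin{prop}\label{prop:cost}
The field $M^\eta$ has cost $\lesssim\kappa t\ln t$, and $\partial M^\eta$ has cost $\lesssim\eta^{-1}\kappa t\ln t$.
\end{prop}

\begin{prop}\label{prop:straight}
Let $0\le j<n$ and $0<\eta_0\le\eta\le1$, and let $L\ge\ln(2t_k/\eta)$ for all $k>j$. For $k>j$, let $Y_k$ be either $K_k^\eta$ or $M_k^\eta$. Then
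\[
\bbE\bigl|[W_1,\ldots,W_j,K^{\eta_0}_{j+1},\ldots,K^{\eta_0}_n]-[W_1,\ldots,W_j,Y_{j+1},\ldots,Y_n]\bigr|\lesssim\kappa^n\eta^{1/3}L^{n+1}\prod_{k=1}^nt_k .
\]
\end{prop}

\begin{prop}[Local Descartes rule]\label{prop:descartes}
For $\eta=t^{-1/6}$ and every segment $I$,
\[
\bbE\left(\int_IK^\eta-\theta\int_IW\right)_+\lesssim t^{7/9}\ln^2t .
\]
\end{prop}

\begin{proof}[Proof of \eqref{eq:main}]
Order the equations so that $t_1\ge\cdots\ge t_n$, and put $\Pi:=\prod_kt_k$. For $\eta_0\le t_1^{-1/6}$ and $0\le j\le n$, let
\[
H_j:=\theta_1\cdots\theta_j\,[W_1,\ldots,W_j,K^{\eta_0}_{j+1},\ldots,K^{\eta_0}_n].
\]
Fix $j\ge1$, and take $\eta:=t_j^{-1/6}$ and $L:=\ln(2t_j/\eta)\lesssim\ln t_j$. By Proposition~\ref{prop:straight}, the brackets in $H_{j-1}$ and $H_j$ differ in mean absolute value by $\lesssim\kappa^nt_j^{-1/18}L^{n+1}\Pi$ from
\[
X:=[W_1,\ldots,W_{j-1},K_j^\eta,M^\eta_{j+1},\ldots,M^\eta_n]\quad\text{and}\quad X':=[W_1,\ldots,W_j,M^\eta_{j+1},\ldots,M^\eta_n],
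\]
respectively. Apply Theorem~\ref{theo:compare} in the $j$th entry. By \eqref{eq:bend} and Propositions~\ref{prop:cost} and~\ref{prop:descartes}, we can take $c_k\lesssim\kappa Lt_k$, $\rho=6/\eta$ and $b\lesssim t_j^{7/9}L^2$. Since $\frac16+\frac79-1=-\frac1{18}$, we get $\bbE(X-\theta_jX')_+\lesssim\kappa^nt_j^{-1/18}L^{n+1}\Pi$. Therefore
\[
\bbE(H_{j-1}-H_j)_+\lesssim\kappa^nt_j^{-1/18}(\ln t_j)^{n+1}\,\Pi\lesssim\kappa^nt_{\min}^{-1/20}\,\Pi .
\]
Summing over $j$ bounds $\bbE(H_0-H_n)_+$ uniformly in $\eta_0$.

Almost surely all positive zeros of $\fkf$ are regular. Indeed, once we fix all but one coefficient in each equation, the zeros form the fiber of a smooth map $\bbR^n_+\to\bbR^n$ over a random point with a density, and Sard's theorem applies. Now
\[
H_0=\int_{\bbR^n}\prod_{k=1}^n\phi_{\eta_0}(\fkg_k)\,|\det(\nabla\fkg_1,\ldots,\nabla\fkg_n)|\dd x .
\]
By the inverse function theorem, a small neighborhood of each regular zero contributes $1$ to this integral once $\eta_0$ is small. Thus $\#\mcZ(\fkf,\bbR^n_+)\le\liminf_{\eta_0\to0}H_0$, and Fatou's lemma gives
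\begin{equation}\label{eq:reduction}
\bbE\bigl(\#\mcZ(\fkf,\bbR^n_+)-\Theta\,[W_1,\ldots,W_n]\bigr)_+\lesssim\kappa^nt_{\min}^{-1/20}\,\Pi .
\end{equation}
Finally, $[W_1,\ldots,W_n]\le\Pi$ by Proposition~\ref{prop:count}.
\end{proof}

\subsection{Estimates for a Single Equation}

We use the following consequence of theorems of Rogozin and Ball~\cite[Theorem~1.2]{RV}. If $X_1,\ldots,X_m$ are independent with densities bounded by $\kappa$, and $\sum_ia_i^2=1$, then $\sum_ia_iX_i$ has a density bounded by $\sqrt2\kappa$. So $\fkg(x)$ has a density bounded by $\sqrt2\kappa/\|q(x)\|$, where $\|\cdot\|$ is the Euclidean norm. Hence, at every point and for every $\eta$,
\begin{equation}\label{eq:density}
\bbE\,\phi_\eta(\fkg)\lesssim\frac{\kappa}{\|q\|},\qquad\bbE\,|\phi_\eta'(\fkg)|\lesssim\frac\kappa{\eta\|q\|},\qquad\bbP(|\fkg|\le\eta)\lesssim\frac{\kappa\eta}{\|q\|}.
\end{equation}
Rounding errors will be measured by
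\[
E_\eps:=\sum_{\alpha,\beta\in A}\min(q_\alpha,\eps)\,q_\beta\,|v^T(\alpha-\beta)|\qquad\text{and}\qquad\lambda_\eps:=\sum_{\alpha\in A}\min(q_\alpha,\eps).
\]
By \eqref{eq:T} we have $\lambda_\eps T\le E_\eps$. If $z$ is an $\eps$-rounding of $q$, then $0\le q_\alpha q_\beta-z_\alpha z_\beta\le\min(q_\alpha,\eps)q_\beta+q_\alpha\min(q_\beta,\eps)$. Since $|\fkc_\alpha-\fkc_\beta|\le2$, this gives
\begin{equation}\label{eq:round}
|v^T\nu_z|\le2T,\qquad|v^T\nabla\fkg|\le2T,\qquad|v^T(\nabla\fkg-\nu_z)|\le2E_\eps .
\end{equation}

\begin{lem}\label{lem:cost}
Both $T/\|q\|$ and $U/\|q\|$ have cost $\lesssim t\ln t$.
\end{lem}

\begin{lem}\label{lem:line}
Let $0<\eps\le1$ and $L:=\ln(2t/\eps)$. For every segment $I$,
\[
\int_IE_\eps\lesssim t\eps L^2\qquad\text{and}\qquad\int_I\frac{E_\eps}{\|q\|}\lesssim t\sqrt\eps\,L^2 .
\]
\end{lem}

\begin{lem}\label{lem:psi}
We have $\sum_z|v^T\nabla\psi_z|\lesssim T/\eps$. Moreover,
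\[
\sum_z\bigl(|\omega(\nabla\psi_z,\nu_z)|+|\omega(\nabla\psi_z,\nabla\fkg)|\bigr)\lesssim U/\eps\qquad\text{and}\qquad\sum_z\psi_z|\omega(\nabla\fkg,\nu_z)|\lesssim U .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix $x$. As $t^{-1/2}\le\|q\|\le1$, there is an integer $0\le i\le\log_2t$ such that $r:=2^{-i}$ satisfies $\|q\|\le r\le2\|q\|$. Let $\fkS$ be an $r$-sample. Given that two or three prescribed points lie in $\fkS$, the mean of $\sum_{\gamma\in\fkS}q_\gamma$ is at most $4r$, because every $q_\gamma\le r$. So Jensen's inequality gives, at $x$,
\[
r^{-1}\bbE\,T_\fkS\ge\frac1r\,\frac{r^2}{(4r)^2}\,T\ge\frac{T}{32\|q\|},\qquad r^{-1}\bbE\,U_\fkS\ge\frac1r\,\frac{r^3}{(4r)^3}\,U\ge\frac U{128\|q\|}.
\]
Each left-hand side has cost at most $t$. Summing over all $0\le i\le\log_2t$ gives bounds valid at every $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
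Parametrize the line through $I$ as $x_0+sv$, and put $w_\alpha:=v^T\alpha$. Each $\ln q_\alpha$ is a concave function of $s$, with derivative $w_\alpha-\bar w$, where $\bar w:=\sum_\beta q_\beta w_\beta$. Let $\tau:=\eps/(2t)=e^{-L}$. The sets $J_\alpha:=\{s\mid q_\alpha\ge\tau\}$ are intervals. Let $d(s)\ge1$ be the number of them that contain $s$. We claim that, for all real $m>0$,
\begin{equation}\label{eq:crowd}
\int_{\{d\ge m\}}T\dd s\le\frac{2tL}m .
\end{equation}

First, $\int_{J_\beta}T\dd s\le2L$ for every $\beta$. To see this, use \eqref{eq:T} with $c=w_\beta$, and let $u:=1+\sum_{w_\alpha>w_\beta}q_\alpha/q_\beta$. Then $1\le u\le1/q_\beta$, and
\[
\sum_{w_\alpha>w_\beta}q_\alpha(w_\alpha-w_\beta)=q_\beta u'\le u'/u .
\]
This has integral at most $L$ over $J_\beta$. The terms with $w_\alpha<w_\beta$ are treated symmetrically.

Second, $\{d\ge m\}$ is covered by at most $t/m$ of the $J_\beta$. Indeed, the endpoints of the $J_\alpha$ divide the line into finitely many points and open intervals. Take the leftmost uncovered piece on which $d\ge m$. Among the intervals $J_\alpha$ containing it, select one that reaches farthest to the right, and repeat. At each step at least $m$ intervals contain the current piece, and none of them contains a later one. This proves \eqref{eq:crowd}.

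The $q_\alpha$ smaller than $\tau$ add up to at most $\eps/2$. Hence $\lambda_\eps\le2\eps d$ and, by the Cauchy--Schwarz inequality, $\|q\|\ge1/(2\sqrt d)$. By the triangle inequality and \eqref{eq:T},
\[
E_\eps\le\sum_\alpha\min(q_\alpha,\eps)\,|(\ln q_\alpha)'|+2\lambda_\eps T .
\]
Since $q_\alpha$ is unimodal, each term of the sum has integral at most $2\int_0^1\min(p,\eps)\dd p/p\lesssim\eps L$. By \eqref{eq:crowd}, we have $\int d\cdot T\dd s\le\sum_{m=1}^t2tL/m\lesssim tL^2$. This proves the first estimate.

For the second, the first estimate takes care of the set where $\|q\|\ge\sqrt\eps$. Elsewhere we have $d\ge1/(4\eps)$ and $E_\eps/\|q\|\le2T/\|q\|\le4\sqrt d\,T$. Applying \eqref{eq:crowd} with $m=2^i/(4\eps)$ for $i\ge0$, we bound this part by $\lesssim\sum_i2^{-i/2}\sqrt\eps\,tL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
We have $\nabla\psi_z=\sum_\gamma a_{z,\gamma}\nabla q_\gamma$, with $\sum_z|a_{z,\gamma}|\lesssim1/\eps$ for each $\gamma$. So the first claim follows from \eqref{eq:T}. If $z$ is an $\eps$-rounding of $q$, which includes the case $z=q$, then
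\[
|\omega(\nabla q_\gamma,\nu_z)|\le\Omega_\gamma:=\sum_{\alpha,\beta,\delta\in A}q_\alpha q_\beta q_\gamma q_\delta\,|\omega(\gamma-\delta,\alpha-\beta)| .
\]
Writing $\gamma-\delta=(\gamma-\alpha)-(\delta-\alpha)$ shows that $\sum_\gamma\Omega_\gamma\le12U$. The other claims follow, using $\nabla\fkg=\nu_q=\sum_\gamma\fkc_\gamma\nabla q_\gamma$.
\end{proof}

\subsection{Proofs of the Three Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
By \eqref{eq:round} and Lemma~\ref{lem:psi},
\[
M^\eta\le2\phi_\eta(\fkg)T\qquad\text{and}\qquad\partial M^\eta\lesssim\bigl(\eps^{-1}\phi_\eta(\fkg)+|\phi_\eta'(\fkg)|\bigr)U .
\]
Now apply \eqref{eq:density} and Lemma~\ref{lem:cost}, and note that $\eps=\eta^{2/3}\ge\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straight}]
Let $\eps=\eta^{2/3}$, so that $\sqrt\eps=\eta/\eps=\eta^{1/3}$. Let $\mathcal E:=\kappa^n\eta^{1/3}L^{n+1}\prod_kt_k$ be the error that we allow. For $k>j$, choose widths $\eta_k\in\{\eta_0,\eta\}$. Put $\bar N_k:=W_k$ for $k\le j$, and $\bar N_k:=2\phi_{\eta_k}(\fkg_k)T_k$ for $k>j$. By \eqref{eq:density} and Lemma~\ref{lem:cost}, each $\bar N_k$ has cost $\lesssim\kappa Lt_k$. So \eqref{eq:density}, Lemma~\ref{lem:line} and Corollary~\ref{cor:error} give, for $k>j$,
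\begin{equation}\label{eq:small}
\bbE\bigl[\phi_{\eta_k}(\fkg_k)E_{k,\eps},(\bar N_i)_{i\ne k}\bigr]\lesssim\mathcal E .
\end{equation}

\emph{Step 1: rounding.} Take all widths equal to $\eta$. By \eqref{eq:round}, both $K_k^\eta$ and $M_k^\eta$ are bounded by $\bar N_k$, and $|K_k^\eta-M_k^\eta|\le2\phi_\eta(\fkg_k)E_{k,\eps}$. By \eqref{eq:small}, we may therefore assume that $Y_k=K_k^\eta$ for all $k>j$. It remains to control how
\[
\mathcal B:=[W_1,\ldots,W_j,K_{j+1}^{\eta_{j+1}},\ldots,K_n^{\eta_n}]
\]
depends on the widths.

\emph{Step 2: removing the absolute values.} Write the $k$th entry of $\mathcal B$ as $\sum_z\psi_{k,z}|v^T\nabla F_{k,z}|$. For $k\le j$ we use the straight presentation of $W_k$, with $F_{k,z}(x):=\nu_{k,z}^Tx$. For $k>j$ we use the partition of unity above, with $F_{k,z}:=\Phi_{\eta_k}(\fkg_k)$, where $\Phi_\eta$ is the distribution function of $\phi_\eta$. For $\bz=(z_1,\ldots,z_n)$, let $\Psi_\bz:=\prod_k\psi_{k,z_k}$, and let $s_\bz=\pm1$ be the sign of $\det(\nu_{1,z_1},\ldots,\nu_{n,z_n})$, taken to be $1$ if this determinant vanishes. This sign depends neither on $x$ nor on the widths. Put
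\[
\Sigma:=\sum_\bz s_\bz\int_{\bbR^n}\Psi_\bz\det(\nabla F_{1,z_1},\ldots,\nabla F_{n,z_n})\dd x .
\]
The integrals converge absolutely, since $\mathcal B$ is finite by \eqref{eq:round} and Proposition~\ref{prop:count}.

If $s=\pm1$ and $sa'\ge0$, then $0\le|a|-sa\le2|a-a'|$. Apply this with $a$ the determinant in $\Sigma$, and $a'$ the determinant obtained by replacing $\nabla F_{k,z_k}=\phi_{\eta_k}(\fkg_k)\nabla\fkg_k$ with $\phi_{\eta_k}(\fkg_k)\nu_{k,z_k}$ for all $k>j$. Changing one column at a time, and using \eqref{eq:round} and \eqref{eq:small}, we obtain $\bbE|\mathcal B-\Sigma|\lesssim\mathcal E$.

\emph{Step 3: changing one width.} It suffices to show that $\Sigma$ moves by $\lesssim\mathcal E$ in mean absolute value when a single $\eta_k$ changes from $\eta_0$ to $\eta$. The function $D:=\Phi_\eta(\fkg_k)-\Phi_{\eta_0}(\fkg_k)$ satisfies $|D|\le\mathbf 1_{\{|\fkg_k|\le\eta\}}$. So \eqref{eq:density} gives
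\begin{equation}\label{eq:D}
\bbE|D|\lesssim\kappa\eta/\|q_k\|\le\kappa\eta t_k .
\end{equation}
Insert the cutoff \eqref{eq:cutoff}. Stokes' theorem, applied to the form $\chi_R\Psi_\bz D\bigwedge_{i\ne k}\mathrm dF_{i,z_i}$, gives
\[
\int\chi_R\Psi_\bz\det\bigl(\nabla D,(\nabla F_{i,z_i})_{i\ne k}\bigr)\dd x=-\int D\det\bigl(\nabla(\chi_R\Psi_\bz),(\nabla F_{i,z_i})_{i\ne k}\bigr)\dd x .
\]
There is no boundary term, because the other factors and their gradients are bounded. Expand $\nabla(\chi_R\Psi_\bz)$ by the Leibniz rule, take absolute values, and sum over $\bz$. Note that $D$ is independent of all equations but the $k$th. We get three kinds of terms, and in each of them the entries that we do not mention are bounded by the $\bar N_i$.
\begin{itemize}
\item If the derivative falls on $\chi_R$, we get a bracket with $k$th entry $|D|\,|v^T\nabla\chi_R|$. By \eqref{eq:D}, this entry has cost $\lesssim\kappa\eta t_k$.
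\item If it falls on $\psi_{k,z_k}$, the $k$th entry is $\lesssim|D|\,T_k/\eps$ by Lemma~\ref{lem:psi}. By \eqref{eq:D} and Lemma~\ref{lem:cost}, it has cost $\lesssim\kappa Lt_k\eta/\eps$.
\item If it falls on $\psi_{i,z_i}$ with $i\ne k$, the $k$th equation only contributes the scalar $|D|$, whose mean is $\lesssim\kappa\eta t_k$ everywhere. The $i$th equation contributes the $2$-field $\sum_z|\omega(\nabla\psi_{i,z},\nabla F_{i,z})|$, which has cost $\lesssim\kappa Lt_i/\eps$. This follows from \eqref{eq:bend} if $i\le j$, and from \eqref{eq:density} and Lemmas~\ref{lem:cost} and~\ref{lem:psi} if $i>j$.
\end{itemize}
By Proposition~\ref{prop:count}, each term has mean $\lesssim\mathcal E$, uniformly in $R$. We conclude by letting $R\to\infty$ and applying Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descartes}]
Let $r=t^{-7/9}$. In this proof we take $\eps:=t^{-5/9}$. Consider the deterministic set
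\[
B:=\{\gamma\in A\mid\max\nolimits_Iq_\gamma\ge\eps\}.
\]
Put $\fkg_B:=\sum_{\gamma\in B}\fkc_\gamma q^B_\gamma$ and $K_B:=\phi_\eta(\fkg_B)|v^T\nabla\fkg_B|$, so that $K_B=0$ if $B$ is empty.

\emph{Discarding the negligible terms.} We claim that $K^\eta-K_B\lesssim\eta^{-2}E_\eps$ on $I$. If $B$ is empty, then $\lambda_\eps=1$ on $I$, and $K^\eta\lesssim T/\eta\le E_\eps/\eta$. Otherwise, let $z$ be obtained from $q$ by setting the coordinates outside $B$ to zero. On $I$ this is an $\eps$-rounding of $q$, and $q^B=z/(1-p)$ with $p:=\sum_{\alpha\notin B}q_\alpha\le\lambda_\eps$. Hence $|\fkg-\fkg_B|\le2\lambda_\eps$ and $\nu_z=(1-p)^2\nabla\fkg_B$. By \eqref{eq:round},
\[
K^\eta\le\phi_\eta(\fkg_B)\bigl(|v^T\nabla\fkg_B|+2E_\eps\bigr)+4\|\phi_\eta'\|_\infty\lambda_\eps T ,
\]
and the claim follows from $\lambda_\eps T\le E_\eps$. Since $t\eps\eta^{-2}=t^{7/9}$, Lemma~\ref{lem:line} yields
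\begin{equation}\label{eq:d1}
\int_IK^\eta-\int_IK_B\lesssim t^{7/9}\ln^2t .
\end{equation}

\emph{Applying Descartes' rule.} Order $B$ by the slopes of the $y_\gamma$ along $I$, breaking ties arbitrarily. Let $V(s)$ be the number of sign changes of $(\fkc_\gamma-s)_{\gamma\in B}$. The equation $\fkg_B=s$ is equivalent to $\sum_{\gamma\in B}(\fkc_\gamma-s)e^{y_\gamma}=0$, and collecting terms of equal slope creates no sign changes. So, unless $\fkg_B$ is constant on $I$, Descartes' rule for exponential sums allows at most $V(s)$ solutions on $I$. In either case,
\[
\int_IK_B\le\int_\bbR\phi_\eta(s)V(s)\dd s .
\]
If $\theta=1$, we use $V(s)\le\#B$. If $\theta=1/2$, then for fixed $s$ the numbers $p_\gamma:=\bbP(\fkc_\gamma>s)-\frac12$ are all non-negative or all non-positive. Thus two consecutive terms $\gamma,\gamma'$ give a sign change with probability $\frac12-2p_\gamma p_{\gamma'}\le\frac12$. Sign changes at non-adjacent positions are independent, so $V(s)$ has variance at most $t$. In both cases we obtain
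\begin{equation}\label{eq:d2}
\bbE\left(\int_IK_B-\theta\,\#B\right)_+\le\sqrt t .
\end{equation}

\emph{Recovering $\#B$ from the sample.} The variation of $q_\gamma^S$ on $I=[a,b]$ is at least $2\max_Iq^S_\gamma-q^S_\gamma(a)-q^S_\gamma(b)$. So \eqref{eq:T} gives, for every $S\subseteq A$,
\[
\int_IT_S\ge\sum_{\gamma\in S}\max\nolimits_Iq_\gamma^S-1 .
\]
Let $\gamma\in B$, take $x\in I$ with $q_\gamma(x)\ge\eps$, and let $\fkS$ be an $r$-sample. By Jensen's inequality,
\[
\bbE\bigl(q_\gamma^\fkS(x)\mid\gamma\in\fkS\bigr)\ge\frac{q_\gamma(x)}{q_\gamma(x)+r}\ge1-\frac r\eps .
\]
Therefore $\int_IW\ge\#B-tr/\eps-1/r=\#B-2t^{7/9}$. Together with \eqref{eq:d1} and \eqref{eq:d2}, this finishes the proof.
\end{proof}

\section{Systems with a Common Support}\label{sec:unmixed}

In view of \eqref{eq:reduction}, the bound \eqref{eq:mainunmixed} is a consequence of the following refinement of Proposition~\ref{prop:count}. The liftings $\ell_1,\ldots,\ell_n$ are still arbitrary.

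\begin{prop}\label{prop:unmixed}
If $A_1=\cdots=A_n=A$ has size $t\ge2$, then $[W_1,\ldots,W_n]-\binom tn\lesssim t^{n-2/9}\ln t$.
\end{prop}

\begin{proof}
Let $r=t^{-7/9}$, and let $\fkS_1,\ldots,\fkS_n$ be independent $r$-samples of $A$. We use the notation of the proof of Proposition~\ref{prop:count}, with $\fky_{k,\alpha}$ defined for all $\alpha\in A$. Then $r^n[W_1,\ldots,W_n]$ is the expected number of vertices of $(\fkS_1,\ldots,\fkS_n)$.

Condition on the $G_{k,\alpha}$. Almost surely they are \emph{generic} in the following sense. Whenever, at some point, the $\fky_{k,\alpha}$ with $\alpha\in P_k$ agree for each $k$, the differences from one point of each $P_k$ to its other points are jointly linearly independent. Indeed, a linear dependence would force a non-trivial affine relation among the $G_{k,\alpha}$.

For a candidate $P=(P_1,\ldots,P_n)$ of pairs in $A$, let $O_k$ be the set of $\gamma\in A\setminus P_k$ with $\fky_{k,\gamma}(x_P)\ge s_k$. Then $P$ is a vertex exactly when each $\fkS_k$ contains $P_k$ and avoids $O_k$. Call $P$ \emph{clean} if $P_i\cap(P_k\cup O_k)=\varnothing$ for all $i\ne k$.

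\emph{Clean vertices.} A clean candidate is a vertex with probability
\[
r^{2n}(1-r)^{\sum_k\#O_k}\le r^{2n}(1-r)^{\#\bigcup_kO_k}.
\]
The right-hand side is the probability that it is a vertex of $(\fkS,\ldots,\fkS)$, for a single $r$-sample $\fkS$. The label $(\alpha_k)$ of such a vertex has distinct entries, and near $x_P$ there is a point at which each $\alpha_k$ is the only maximizer of $\fky_{k,\cdot}$ in $\fkS$. Suppose that another such label $(\alpha_k')$ were a permutation of $(\alpha_k)$. Then $\sum_k(\fky_{k,\alpha_k}-\fky_{k,\alpha'_k})$ would be constant, yet positive at one point and negative at another. So $(\fkS,\ldots,\fkS)$ has at most $\binom{\#\fkS}n$ clean vertices, and the mean of this number is $r^n\binom tn$.

\emph{The other vertices.} Fix $i\ne k$, and condition also on the $\fkS_l$ with $l\ne i$. Let
\[
O(x):=\{\gamma\in A\mid\fky_{k,\gamma}(x)\ge\max\nolimits_{\alpha\in\fkS_k}\fky_{k,\alpha}(x)\}.
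\]
We have to count the vertices for which $P_i$ meets $O(x_P)$. An \emph{edge} is a non-empty set consisting of all points at which, for each $l\ne i$, the maximizers of $\fky_{l,\cdot}$ in $\fkS_l$ form a prescribed pair. Each edge is an open interval of a line, and every vertex $P$ has $x_P$ on an edge.

There are at most $8\prod_{l\ne i}\#\fkS_l$ edges. Indeed, by genericity an endpoint of an edge is a vertex with one triple and $n-2$ pairs, and it is an endpoint of at most three edges. The labels for $w$ and $-w$ show that there are at most $2\prod_{l\ne i}\#\fkS_l$ such vertices, since a label determines the point wherever the triple occurs. Each edge without endpoints gives a vertex when we add a generic lifted set of size two. So there are at most $2\prod_{l\ne i}\#\fkS_l$ of those.

Let $m:=\lceil3n\ln t/r\rceil$. The values $\fky_{k,\gamma}(x)$ order $A$ in $\lesssim t^{2n}$ ways as $x$ varies, if ties are broken by a fixed rule. This is the bound on the number of faces of an arrangement of $\binom t2$ hyperplanes. The probability that $\fkS_k$ avoids the first $m$ points in one of these orders is $\lesssim t^{2n}(1-r)^m\le t^{-n}$. As there are at most $t^n$ vertices, this event contributes $\lesssim1$ to the expectation. Outside it, genericity gives $\#O(x)\le m+n+1$ for all $x$.

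Along an edge, the condition $\gamma\in O(x)$ is an affine inequality. If it holds somewhere on the edge, then it holds near one of the two ends. So the union of the $O(x)$ over an edge has at most $2(m+n+1)$ elements. Each of them lies in $\fkS_i$ with probability $r$. It then belongs to $P_i$ for at most two vertices on the edge, namely the ends of the interval on which it is a maximizer in $\fkS_i$. Hence the expected number of vertices that are not clean is $\lesssim1+rm(rt)^{n-1}\lesssim(rt)^{n-1}\ln t$. Dividing by $r^n$ gives the result.
\end{proof}

\section{Random Fewnomial Systems with Many Zeros}\label{sec:lower}

Part (1) of Proposition~\ref{prop:optimal} rests on the patchworking argument of Viro and Sturmfels~\cite{St}. Tropical systems with a common support and $\binom{t-1}n$ solutions were found by Bihan~\cite{B26}. We include a variant of his construction for completeness.

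\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
(1) Take lifted sets $(A_k,\ell_k)$ whose points are numbered consecutively, and consider the system $\sum_\alpha\fkc_{k,\alpha}e^{R\ell_k(\alpha)}X^\alpha$. If $\theta_k=1/2$, let the $\fkc_{k,\alpha}$ be standard Gaussians. If $\theta_k=1$, let them be absolute values of standard Gaussians, with alternating signs.

Let $P$ be a vertex for $G_{k,\alpha}=0$ whose pairs consist of consecutive points. Substitute $X=e^{Rx_P+x}$ and rescale the equations. As $R\to\infty$, they converge locally in $C^1$ to the binomials $\sum_{\alpha\in P_k}\fkc_{k,\alpha}e^{\alpha^Tx}$. These have a regular common zero if each pair of coefficients has opposite signs, which happens with probability $\Theta$. Different vertices give different zeros for large $R$. By Fatou's lemma, it only remains to exhibit enough such vertices.

In the mixed case, let $A_k$ consist of the multiples $ie_k$, $0\le i<t_k$, of the $k$th unit vector, with $\ell_k(ie_k)=-i^2$. This gives $\prod_k(t_k-1)$ vertices.

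In the unmixed case, let $s_i:=N^{(2n)^i}$ for a large integer $N$. Define $\alpha_0,\ldots,\alpha_{t-1}$ and the liftings by $\alpha_0=0$, $\ell_k(\alpha_0)=0$ and
\[
\alpha_i-\alpha_{i-1}=(s_i^2,s_i^4,\ldots,s_i^{2n}),\qquad\ell_k(\alpha_i)-\ell_k(\alpha_{i-1})=s_i^{2k-1}.
\]
Fix $1\le i_1<\cdots<i_n\le t-1$, and write $x_j=-c_j/s_{i_j}$. Then
\[
y_{k,\alpha_i}(x)-y_{k,\alpha_{i-1}}(x)=s_i^{2k-1}\Bigl(1-\sum_{j=1}^nc_j\,\frac{s_i^{2(j-k)+1}}{s_{i_j}}\Bigr).
\]
Let $N\to\infty$. For $i\le i_k$, the fractions with $j\ne k$ tend to $0$. The fraction with $j=k$ tends to $0$, equals $1$, or tends to $\infty$, according as $i<i_k$, $i=i_k$ or $i>i_k$. So for large $N$ there is a unique $c$ for which the $k$th expression vanishes at $i=i_k$ for every $k$, and $c\to(1,\ldots,1)$. For this $c$, the $k$th expression is positive for $i<i_k$ and negative for $i>i_k$. We thus get $\binom{t-1}n$ vertices.

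(2) In exponential coordinates, take $\fkf_1=\pm4\pm3e^{x_1}\pm2e^{x_2}$, with independent fair signs. Let $\delta:=1/20$, and consider the rays from the origin with directions $(\delta,-1)$, $(-1,\delta)$ and $(1,1+\delta)$. Up to a positive factor, $\fkf_1$ restricts on them to $\pm a\pm be^{\delta s}\pm ce^{-s}$, where $(a,b,c)$ is $(4,3,2)$, $(4,2,3)$ and $(3,2,4)$, respectively.

In all three cases $a-be^{\delta s}-ce^{-s}$ is negative at $s=0$, positive at $s=2$ and negative for large $s$. So it has two positive zeros. Likewise $a-be^{\delta s}+ce^{-s}$ has one. These zeros are simple, by Descartes' rule. We obtain nine points, and the curve $\fkf_1=0$ crosses a ray transversally at each of them with probability $1/4$.

The three directions positively span $\bbR^2$. So they are the outer edge normals of a triangle, with vertices $\beta_1,\beta_2,\beta_3$. Let $\fkf_2=\sum_i\pm e^{R\beta_i^Tx}$, again with independent fair signs. Near a non-zero point of the ray normal to $[\beta_1,\beta_2]$, if the first two signs are opposite, the equation $\fkf_2=0$ reads
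\[
(\beta_1-\beta_2)^Tx=R^{-1}\ln\bigl(1\pm e^{R(\beta_3-\beta_2)^Tx}\bigr).
\]
The right-hand side tends to $0$ in $C^1$ as $R\to\infty$, and the other two rays behave in the same way. So for large $R$ each of the nine points has a regular zero of the system nearby with probability at least $1/8$. These zeros persist if we multiply the coefficients by independent variables uniform in $[1-\eps,1+\eps]$, with $\eps$ small. The resulting coefficients are symmetric and $(1/\eps)$-spread.
\end{proof}

\end{document}
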